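\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ov}{\overline}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{On $C_k$-moves and Milnor invariants: the sharp range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10, 57K16}
\keywords{$C_k$-moves, Milnor invariants, string links, Brunnian links, claspers}

\begin{abstract}
For every $k\ge 3$, a $C_{k-1}$-trivial link is determined up to $C_k$-moves by Milnor invariants and by its sublinks with fewer than $k/2$ components. This yields a criterion for the $C_k$-triviality of an arbitrary link. The Milnor invariants of a Brunnian string link with $n$ components determine the $C_k$-equivalence class of its closure for $k\le 2n-1$, and for $k\le 2n$ in the link-homotopically trivial case. All these bounds are sharp. We also classify explicitly all $n$-component Brunnian links up to $C_{n+1}$-moves, and all algebraically split links up to $C_4$-moves.
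\end{abstract}
\maketitle

\section{Introduction}

The $C_k$-moves of Habiro \cite{H} and Goussarov \cite{G} are a sequence of local moves on links, the first of which is the crossing change. They generate increasingly fine equivalence relations $\sim_{C_k}$, and a link is \emph{$C_k$-trivial} if it is $C_k$-equivalent to the unlink. A $C_k$-move preserves the finite type invariants of degree $<k$ and the Milnor invariants of length $\le k$. For knots, the former determine the $C_k$-equivalence class \cite{G,H}.

Much less is known for links. Linking numbers classify them up to $C_2$-moves \cite{MN}, and the case $k=3$ is treated in \cite{TY} for links which are algebraically split or have at most three components. Brunnian links (those whose proper sublinks are trivial) with $n$ components are classified up to $C_n$-moves in \cite{MiY,HM}. Meilhan and Yasuhara \cite{MY} classified $C_3$-trivial links up to $C_4$-moves, and link-homotopically trivial Brunnian links up to $C_{n+1}$-moves. They removed the homotopy assumption for $n=3$ and left the general case as a problem. Later work covers string links for $k\le5$ and Brunnian string links for $k=n+1$ \cite{MY2}, and $C_k$-moves combined with concordance \cite{CST2}. Habegger and Meilhan \cite{HMe} describe links up to $C_k$-moves as an orbit space of string links. Here we find the exact range in which Milnor invariants suffice.

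Write $\ov v$ for the reverse of a sequence $v$. We call a multi-index \emph{symmetric} if it has the form $v\,\ov v\,b\,b$, where $v$ is nonempty and the entries of $v\,b$ are distinct; examples are $1122$ and $122133$. For a string link $\ell$, let $M_k(\ell)$ be the collection of
\begin{itemize}
\item the integers $\mu_\ell(I)$ with $|I|\le k$, and
\item if $k$ is odd, the residues $\mu_\ell(I)\bmod 2$ with $I$ symmetric and $|I|=k+1$.
\end{itemize}
If the closure $L=\cl(\ell)$ is $C_{k-1}$-trivial, then $M_k(\ell)$ depends only on $L$ (see \S\ref{pf1}), and we denote it by $M_k(L)$. For even $k$ it then just consists of the integers $\ov\mu_L(I)$ with $|I|=k$.

\begin{thm}\label{main}
Let $k\ge3$. Two $n$-component $C_{k-1}$-trivial links $L$ and $L'$ are $C_k$-equivalent if and only if
\begin{enumerate}
\item $M_k(L)=M_k(L')$, and
\item each sublink of $L$ with fewer than $k/2$ components is $C_k$-equivalent to the corresponding sublink of $L'$.
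\end{enumerate}
\end{thm}

The case $k=3$ is due to \cite{TY}, and the case $k=4$ is \cite[Thm.~1.1]{MY}. The case of Brunnian links with $k=n+1$ corresponds to \cite[Thm.~1.4]{MY}. The next statement extends \cite[Cor.~1.2]{MY} from $k=4$ to all $k$.

\begin{cor}\label{triv}
Let $k\ge 3$. A link $L$ is $C_k$-trivial if and only if $\ov\mu_L(I)=0$ for $|I|\le k$, the integer $\ov\mu_L(I)$ is even for each symmetric $I$ of length $k+1$, and all sublinks of $L$ with fewer than $k/2$ components are $C_k$-trivial.
\end{cor}

In particular, an $n$-component Brunnian link which is slice, or a boundary link, is $C_{2n}$-trivial. For Brunnian links the hypothesis of $C_{k-1}$-triviality can be removed. Recall that each Brunnian link is the closure of a Brunnian string link \cite[Prop.~12]{Hb}.

\begin{thm}\label{brun}
Let $L$ and $L'$ be Brunnian links with $n\ge2$ components, and let $k\ge\max(n,3)$. Assume that $k\le 2n-1$, or that $k=2n$ and both links are link-homotopically trivial. Then $L\sim_{C_k}L'$ if and only if $L$ and $L'$ are the closures of string links $\ell$ and $\ell'$ whose proper substring links are $C_k$-trivial and which satisfy $M_k(\ell)=M_k(\ell')$.
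\end{thm}

For $k=n+1$ we determine how $M_k(\ell)$ depends on the choice of $\ell$. This settles the case left open in \cite{MY}.

\begin{thm}\label{next}
Let $L$ and $L'$ be Brunnian links with $n\ge3$ components, and let $\ell$ and $\ell'$ be any string links with these closures. Then $L\sim_{C_{n+1}}L'$ if and only if $L$ and $L'$ have the same Milnor invariants of length $n$ and there are integers $c_{ab}$ $(a\neq b)$ such that
$$\mu_{\ell'}(\tau\,b\,b)-\mu_{\ell}(\tau\,b\,b)=\big(c_{\tau_{n-1}b}-c_{\tau_1b}\big)\,\ov\mu_L(\tau\,b)$$
for each index $b$ and each ordering $\tau=\tau_1\cdots\tau_{n-1}$ of the other indices.
\end{thm}

For $n=3$ this is \cite[Thm.~1.5]{MY}. For $n\ge4$ the classical residue classes $\ov\mu$ are not sufficient (Remark \ref{classical}).

The same method applies to algebraically split links. Given $I=i_1\cdots i_q$, let $I_j$ be the result of deleting the $j$th entry. For a function $f$ of multi-indices of length $q-1$, put
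\begin{equation}\label{dab}
(\partial_{ab}f)(I)=\sum_{j\,:\,i_j=b}\big(\delta_{a,i_{j-1}}-\delta_{a,i_{j+1}}\big)f(I_j),
\end{equation}
where subscripts are read modulo $q$.

\begin{thm}\label{split}
Two algebraically split links $L=\cl(\ell)$ and $L'=\cl(\ell')$ are $C_4$-equivalent if and only if
\begin{enumerate}
\item corresponding components share all finite type invariants of degree $\le3$,
\item $\ov\mu_L(I)=\ov\mu_{L'}(I)$ for $|I|=3$, and
\item there are integers $c_{ab}$ such that $\mu_{\ell'}(I)-\mu_\ell(I)=\sum_{a\ne b}c_{ab}(\partial_{ab}\ov\mu_L)(I)$ for all $I$ of length $4$.
\end{enumerate}
\end{thm}

Finally, the ranges above are optimal.

\begin{prop}\label{sharp}
Let $n\ge1$.
\begin{enumerate}
\item For $k=2n+1$ and $k=2n+2$ there is an $n$-component Brunnian link which is slice and $C_{k-1}$-trivial, but not $C_k$-trivial.
\item If $n\ge2$, there are two concordant $n$-component Brunnian string links whose closures are not $C_{2n}$-equivalent.
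\end{enumerate}
\end{prop}

By (1), for no $k$ can one use smaller sublinks in Theorem \ref{main} or Corollary \ref{triv}. By (1) and (2), neither range in Theorem \ref{brun} can be extended. By (2), for every even $k\geq 4$, Milnor invariants and small sublinks do not determine the $C_k$-equivalence class of an arbitrary link. Two questions are not answered here: an explicit form of the indeterminacy in Theorem \ref{brun} for $k\ge n+2$, and the $C_4$-classification of links with arbitrary linking numbers.

Several ingredients come from earlier work. Lemma \ref{loop} refines the loop lemma \cite[Lem.~6.3]{MY}. The mod $2$ invariants are a form of the higher-order Sato--Levine invariants of Conant, Schneiderman and Teichner \cite{CST1}, and \eqref{fr} is a clasper version of their framing relation. Milnor invariants in which each index occurs twice were used by Yasuhara \cite{Y} for self delta-equivalence. The indeterminacy in Theorems \ref{next} and \ref{split} comes from the partial conjugations of Habegger and Lin \cite{HL1}; for triple linking numbers, the analogous quotient appears in \cite{DNOP}.

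Sections \ref{clasp} and \ref{milnor} collect facts on claspers and on Milnor invariants. Section \ref{SL} proves the key statement, Proposition \ref{key}. The classification results are deduced in Section \ref{links}, and Proposition \ref{sharp} is proved in Section \ref{ex}.

\section{Claspers and diagrams}\label{clasp}

\subsection{Tree claspers}

Links are ordered and oriented, and we follow the terminology of \cite{H}. A simple $C_d$-tree is a tree clasper with $d+1$ leaves, each meeting the link once. Surgery along it is a $C_d$-move. Let $SL(n)$ be the monoid of $n$-component string links, with unit $\1$ and with $\ell$ placed below $\ell'$ in the product $\ell\ell'$. Let $SL_d(n)$ be the submonoid of $C_d$-trivial string links. We write $\1_G$ for the result of surgery on $\1$ along $G$, and $\ell_S$ for the substring link of $\ell$ formed by the strands in $S\subset\{1,\dots,n\}$.

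\begin{lem}\label{calc}
\begin{enumerate}
\item Two (string) links are $C_d$-equivalent if and only if they are related by surgery along a disjoint union of simple $C_d$-trees.
\item Sliding a leaf of a simple $C_d$-tree over a leaf of a disjoint simple $C_e$-tree, or passing an edge of the first across an edge of the second, changes the result of surgery by a $C_{d+e}$-equivalence.
\item $SL(n)/C_k$ is a group, and the commutator of an element of $SL_d(n)/C_k$ and an element of $SL_e(n)/C_k$ is $C_{d+e}$-trivial.
\item If $L'\sim_{C_k}\cl(\ell)$, then $L'=\cl(\ell')$ for some $\ell'\sim_{C_k}\ell$.
\end{enumerate}
\end{lem}

For (1)--(3) see \cite[Thm.~3.17, Props.~4.4 and 4.6, Thm.~5.4]{H}, and for (4) see \cite[\S4]{HMe}. Inverses of string links are always taken in one of the groups $SL(n)/C_k$.

\subsection{Diagrams}

Let $A_d$ be the abelian group $SL_d(n)/C_{d+1}$, written additively. A \emph{diagram} of degree $d$ is a connected, vertex-oriented unitrivalent graph with $2d$ vertices, whose univalent vertices (\emph{legs}) lie on the strands of $\1$. Its \emph{support} is the set of strands which carry a leg. A diagram is \emph{looped} if it is not a tree, and it then has at most $d$ legs. To \emph{merge} two legs on the same strand is to join their edges at a new trivalent vertex, whose third edge ends in a single leg on that strand.

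Surgery along a simple graph clasper of shape $D$ defines an element $\la D\ra\in A_d$. With the usual sign conventions the following holds; see \cite[\S4 and \S8.2]{H}, \cite[App.~E]{O}, \cite{CT} and \cite[\S3.2]{MY2}.

\begin{lem}\label{diag}
\begin{enumerate}
\item The trees generate $A_d$. Surgery on any string link along a simple $C_d$-tree of shape $T$ multiplies its class in $SL(n)/C_{d+1}$ by $\la T\ra$.
\item The elements $\la D\ra$ satisfy the AS and IHX relations. They also satisfy the STU relation: if $E'$ is obtained from a diagram $E$ by exchanging two adjacent legs, and $D$ by merging them, then $\la E\ra-\la E'\ra=\pm\la D\ra$.
\item Let $T$ and $T'$ be trees of degrees $d$ and $e$. The class in $A_{d+e}$ of the commutator of $\1_T$ and $\1_{T'}$ is, up to a global sign, a sum with one term for each pair formed by a leg of $T$ and a leg of $T'$ on the same strand. This term is the tree obtained by merging the two legs, with the cyclic order $($new leg, $T$, $T')$ at the new vertex and with the other legs in some order along the strands.
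\end{enumerate}
\end{lem}

Let $A_d^S\subset A_d$ be generated by the diagrams with support $S$, and let $\Lambda_d^S\subset A_d^S$ be generated by the looped ones. By STU, the class of a tree in $A_d^S/\Lambda_d^S$ does not depend on the order of its legs along the strands.

Let $\pi_S(\ell)$ be the split union of $\ell_S$ with trivial strands in the remaining positions. Then $\pi_S$ induces an endomorphism of each $SL(n)/C_k$. It fixes $\la D\ra$ if the support of $D$ lies in $S$, and kills it otherwise. Hence each $x\in A_d$ is uniquely a sum of elements $x_S\in A_d^S$, and
\begin{equation}\label{ie}
x_S=\sum_{S'\subset S}(-1)^{|S\setminus S'|}\,\pi_{S'}(x).
\end{equation}

\section{Milnor invariants}\label{milnor}

\subsection{Definitions and known properties}

For a string link $\ell$, the integer $\mu_\ell(i_1\cdots i_{q-1}j)$ is the coefficient of $X_{i_1}\cdots X_{i_{q-1}}$ in the Magnus expansion of the $j$th longitude \cite{Mi,HL1}. Its \emph{length} is $q$. The first non-vanishing invariants of $\ell$ are the first non-vanishing $\ov\mu$-invariants of $\cl(\ell)$.

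Let $T$ be a tree with $q$ legs, and let $I=i_1\cdots i_q$. Consider the bijections $\phi$ from $\{1,\dots,q\}$ to the legs of $T$ such that $\phi(j)$ lies on strand $i_j$, and such that $T$ embeds in a disk with $\phi(1),\dots,\phi(q)$ in counterclockwise order on the boundary. Give $\phi$ the sign $(-1)^\nu$, where $\nu$ counts the vertices which are oriented clockwise in this embedding. Let $\eta_T(I)$ be the sum of these signs, and extend $\eta$ linearly in $T$. Equivalently, $\sum\eta_T(i_1\cdots i_{q-1}j)X_{i_1}\cdots X_{i_{q-1}}$ is the sum, over the legs on strand $j$, of the Lie brackets obtained by rooting $T$ at that leg.

\begin{lem}\label{mu}
\begin{enumerate}
\item Milnor invariants of length $\le k$ are invariants of $C_k$-equivalence.
\item If $\mu_g$ vanishes in length $<q$, then $\mu_{\ell g}=\mu_{g\ell}=\mu_\ell+\mu_g$ in length $\le q$.
\item For a tree $T$ of degree $d$, we have $\mu_{\la T\ra}=\pm\eta_T$ in length $d+1$, with a sign depending only on $d$.
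\item Let $P_1,\dots,P_n$ be integral Lie polynomials of degree $q-1\ge2$ such that $\sum_j[X_j,P_j]=0$. Then there is a string link whose $j$th longitude has Magnus expansion $1+P_j+(\text{higher terms})$ for each $j$.
\end{enumerate}
\end{lem}

These are, respectively, \cite[Thm.~7.2]{H}, \cite[Lem.~3.3]{MY}, the tree formula for Milnor invariants \cite{HMa,CST2}, and the realization theorem \cite{HL2}.

\subsection{Two computations}

\begin{lem}\label{Mk}
If $I$ is symmetric, then $\eta_T(I)$ is even for every tree $T$. Moreover:
\begin{enumerate}
\item $M_k$ is an invariant of $C_k$-equivalence of string links;
\item $M_k(\ell g)=M_k(\ell)$ if and only if $M_k(g)=0$;
\item if $\cl(g)$ is $C_k$-trivial, then $M_k(g)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
A symmetric multi-index, read cyclically, is invariant under a reflection. Composition with this reflection is a fixed-point-free involution on the bijections $\phi$, so $\eta_T(I)$ is even.

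If $\ell'\sim_{C_k}\ell$, then $\ell'\sim_{C_{k+1}}\ell g$ with $g\in SL_k(n)$. By Lemma \ref{mu}, the invariants of $\ell'$ and $\ell$ agree in length $\le k$, and differ in length $k+1$ by a combination of functions $\eta_T$. This gives (1). Assertion (2) follows from Lemma \ref{mu}(2) by induction on the length. In (3), Lemma \ref{calc}(4) shows that $g$ is $C_k$-equivalent to a string link with trivial closure, and all Milnor invariants of the latter vanish.
\end{proof}

Note that $M_{d+1}$ is a homomorphism on $A_d$, by Lemma \ref{mu}(2).

Let $u$ be a sequence of $m$ indices different from $b$. Denote by $T_{b,u}$ the linear tree whose two ends lie on strand $b$, and whose other legs, all drawn on the same side, lie successively on the strands $u_1,\dots,u_m$. Here we disregard the order of legs along a strand. By AS and IHX, any tree with exactly two legs on strand $b$ is a combination of such trees. A planar embedding in which the two ends are adjacent has all other legs on one side. Hence
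\begin{equation}\label{lin}
T_{b,\ov u}=(-1)^mT_{b,u},\qquad \eta_{T_{b,u}}(u'\,b\,b)=\pm\big(\delta_{u,u'}+(-1)^m\delta_{\ov u,u'}\big).
\end{equation}

\section{$C_k$-moves for string links with large support}\label{SL}

In Lemmas \ref{loop} and \ref{tree}, $S$ is a set of $r\ge2$ strands and $d\le 2r-1$.

\subsection{Looped diagrams}

The first lemma removes looped diagrams from a closure. Its point is to do so without changing the Milnor invariants, and with an error of degree higher than $d+1$.

\begin{lem}\label{loop}
Each element of $\Lambda_d^S$ is the class of some $h\in SL_d(n)/C_{2d}$ such that
\begin{enumerate}
\item[(a)] $h_{S'}=1$ whenever $S\not\subset S'$, and
\item[(b)] $\cl(mh)\sim_{C_{p+d}}\cl(m)$ for all $p\le d$ and all $m\in SL_p(n)$.
\end{enumerate}
In particular $\cl(h)$ is $C_{2d}$-trivial, and $\mu_h$ vanishes in length $\le2d$.
\end{lem}

\begin{proof}
The elements satisfying (a) and (b) form a subgroup. Let $D$ be a looped diagram of degree $d$ with support $S$. It has fewer than $2r$ legs, so some strand $i\in S$ carries exactly one leg.

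Choose any leg of $D$, and a shortest path from it to a cycle. If this path has more than one edge, IHX at its last edge replaces $D$ by two diagrams with a shorter path. So we may assume that the leg is adjacent to a vertex of a cycle. Then STU expresses $D$ as a difference of two connected diagrams with the same support and one loop fewer.

Do this with legs on strands other than $i$ until only one loop remains, and then with the leg on strand $i$. We find that $\la D\ra$ is a combination of differences $\la T'\ra-\la T\ra$, where $T$ is a tree with support $S$ and exactly two legs on strand $i$, and $T'$ is obtained by exchanging these legs. It is enough to treat one such difference.

Realize $T$ by a simple $C_d$-tree for $\1$, and close up $\1$. Slide the upper leaf on strand $i$ along the closing arc until it re-enters at the bottom, and push the edges back into the cylinder by general position. We obtain a simple $C_d$-tree for $\1$ of shape $T'$, which is isotopic to $T$ as a clasper for the unlink. Put $h=\1_T^{-1}\1_{T'}$. Deleting a strand of $S$ makes both surgeries trivial, so (a) holds.

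For (b), represent $m\1_T^{-1}$ as $\1_F$, where $F$ is a union of simple $C_p$-trees. Place $F$ in the lower half of the cylinder, and $T$ and $T'$ in the upper half. A generic isotopy from $T$ to $T'$, through claspers for the unlink, meets $F$ only in leaf slides and edge crossings. By Lemma \ref{calc}(2),
$$\cl(mh)\sim_{C_{2d}}\cl(\1_F\1_{T'})\sim_{C_{p+d}}\cl(\1_F\1_T)\sim_{C_{2d}}\cl(m).$$
The last assertion follows by taking $m=\1$ and $p=d$.
\end{proof}

\subsection{Trees}

\begin{lem}\label{tree}
Let $x\in A_d^S$ have vanishing Milnor invariants of length $d+1$. If $d=2r-2$, assume also that $M_{d+1}(x)=0$. Then $x\in\Lambda_d^S$.
\end{lem}

\begin{proof}
We may assume that $S=\{1,\dots,n\}$, so that $n=r$. Let $\mathcal T$ be the abelian group generated by vertex-oriented trees with $d+1$ legs labelled by $S$, each label being used, modulo AS and IHX. It maps onto $A_d^S/\Lambda_d^S$. By Lemma \ref{loop}, $M_{d+1}$ vanishes on $\Lambda_d^S$. So $x$ is represented by some $t\in\mathcal T$ with $\eta_t=0$.

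\emph{Step 1: the kernel of $\eta$.} Both $\mathcal T$ and $\eta$ split according to the multiplicities of the labels, so we fix these. Since $d+1\le2r$, either each label occurs twice, or some label occurs once.

In the first case, fix a label $b$. The words $u$ in the generators $T_{b,u}$ have even length $2r-2$, so $t=\sum c_uT_{b,u}$, with one $u$ from each pair $\{u,\ov u\}$. By \eqref{lin}, $\eta_t(u\,b\,b)$ is $\pm c_u$ or $\pm2c_u$. Thus $t=0$.

In the second case, root all trees at a label $i$ which occurs once. Then $t$ becomes an element of Levine's free quasi-Lie ring \cite{Le}, which is defined by the Jacobi identity and $[P,Q]=-[Q,P]$. The values of $\eta_t$ on the multi-indices ending in $i$ are the coefficients of the image of $t$ in the free Lie ring. So $t$ lies in the ideal generated by the elements $[P,P]$. The defining relations show that $P\mapsto[P,P]$ is additive, that $2[P,P]=0$, and that $[Q,[P,P]]=0$. Hence $t$ is a sum of elements $[J,J]$, with $J$ an iterated bracket of generators.

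If $J$ has $e$ entries, then $d=2e$ and $r\le e+1$. As $d\le 2r-1$, such a term can occur only if $d=2r-2$, and then $J$ contains each label other than $i$ exactly once. This proves the lemma for $d\ne2r-2$. From now on, $d=2r-2$.

\emph{Step 2: an upper bound.} Let $Y$ be the subgroup of $A_d^S/\Lambda_d^S$ on which the Milnor invariants of length $d+1$ vanish. Let $w$ be a tree with one leg on each strand, and let $\theta_i(w)$ be the tree obtained from two copies of $w$ by merging their legs on strand $i$. By Step 1, $Y$ is generated by the elements $\theta_i(w)$. These have order at most $2$ and depend additively on $w$. The trees $w$ are spanned, modulo AS and IHX, by $(r-2)!$ linear trees.

The commutator of $\1_w$ with itself is trivial. By Lemma \ref{diag}(3), this means that
\begin{equation}\label{fr}
\theta_1(w)+\dots+\theta_r(w)=0\quad\text{in }A_d^S/\Lambda_d^S .
\end{equation}
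We may therefore discard $\theta_r$. So $Y$ is generated by $(r-1)!$ elements of order at most $2$.

\emph{Step 3: the mod $2$ invariants.} Consider the homomorphism
$$Y\longrightarrow(\Z/2)^{(r-1)!},\qquad y\longmapsto\big(\mu_y(v\,\ov v\,r\,r)\bmod 2\big)_v,$$
where $v$ runs over the orderings of $\{1,\dots,r-1\}$. By Step 2, it is injective if it is onto. So it remains to realize each basis vector.

Fix $v$, and let $T=T_{r,v\ov v}$. The reversal of $T$ is a symmetry of sign $+1$ which pairs off its legs. Hence $\frac12\eta_T$ is given by integral Lie polynomials as in Lemma \ref{mu}(4). We obtain $g\in SL(r)/C_{2r}$ whose Milnor invariants vanish in length $<2r$ and equal $\frac12\eta_T$ in length $2r$. By \eqref{lin}, $\mu_g(v'\,\ov{v'}\,r\,r)=\pm\delta_{v,v'}$.

For $j=1,\dots,r$ in turn, replace $g$ by $g\,\pi_{S\setminus\{j\}}(g)^{-1}$. This does not change the Milnor invariants of length $\le2r$, because the nonzero ones involve all the indices. Afterwards all proper substring links of $g$ are $C_{2r}$-trivial.

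Suppose that $g$ is $C_e$-trivial, with $e<2r-2$. Its class lies in $A_e^S$, and hence in $\Lambda_e^S$ by Step 1. If this class is nonzero, then $e\ge r$, and we replace $g$ by $gh^{-1}$, with $h$ given by Lemma \ref{loop}. As $2e\ge2r$, this preserves the Milnor invariants of length $\le 2r$ and the $C_{2r}$-triviality of the proper substring links. It also makes $g$ a $C_{e+1}$-trivial element. Repeating this, we reach a $C_{2r-2}$-trivial $g$. Its class lies in $Y$ and maps to the basis vector indexed by $v$.
\end{proof}

\subsection{The key proposition}

\begin{prop}\label{key}
Let $k\ge3$, and let $p,s\geq 1$ satisfy $k\le 2s$ and $k\le p+s$. Let $\ell,\ell'\in SL_p(n)$ be such that $M_k(\ell)=M_k(\ell')$, and $\ell_S\sim_{C_k}\ell'_S$ whenever $|S|<s$. Then $\cl(\ell)\sim_{C_k}\cl(\ell')$.
\end{prop}

\begin{proof}
We work in $SL(n)/C_k$. By Lemma \ref{Mk}, the element $g=\ell^{-1}\ell'$ satisfies
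\begin{equation}\label{star}
M_k(g)=0,\qquad g_S=1\ \text{ for }|S|<s.
\end{equation}
We prove the following by downward induction on $d\ge p$: if $g$ is $C_d$-trivial and satisfies \eqref{star}, then $\cl(mg)\sim_{C_k}\cl(m)$ for all $m\in SL_p(n)$. The case $d=p$, $m=\ell$ is the proposition.

For $d\ge k$ there is nothing to prove. Let $d<k$, and let $x\in A_d$ be the class of $g$. By \eqref{ie}, we have $x_S=0$ for $|S|<s$, and $M_{d+1}(x_S)=0$ for all $S$. If $|S|\ge s$, then $|S|\geq2$ and $d\le2|S|-1$, so Lemma \ref{tree} gives $x_S\in\Lambda_d^S$. If some $x_S$ is nonzero, then $d\ge|S|\ge s$, and hence $2d\ge p+d\ge k$.

Let $h$ be the product of the elements which Lemma \ref{loop} provides for the nonzero $x_S$. Then $h$ has class $x$, it satisfies \eqref{star}, and $\cl(mh)\sim_{C_k}\cl(m)$ for all $m\in SL_p(n)$. The induction hypothesis applies to $gh^{-1}$. Therefore
$$\cl(mg)=\cl\big((mgh^{-1})h\big)\sim_{C_k}\cl(mgh^{-1})\sim_{C_k}\cl(m).\qedhere$$
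\end{proof}

\section{$C_k$-moves for links}\label{links}

\subsection{String links with the same closure}

We recall a construction of Habegger and Lin. Let $\Sigma$ be a string link with $2n$ strands $1,\dots,n,\ov1,\dots,\ov n$. Fix the standard disjoint arcs $\gamma_i$ in the disk, joining the points $i$ and $\ov i$. Joining the top ends of $\Sigma$ along these arcs gives an $n$-component string link $\Sigma^+$, and joining the bottom ends gives $\Sigma^-$. In both cases the barred strands are traversed backwards.

We have $\cl(\Sigma^+)=\cl(\Sigma^-)$. Conversely, any two string links with the same closure are of the form $\Sigma^+$ and $\Sigma^-$ for some $\Sigma$ (\cite{HL2}, see also \cite[\S2]{HMe}). For $m\in SL(n)$, let $\tilde m$ consist of $m$ on the unbarred strands and of trivial barred strands. Then $(\tilde m\Sigma)^+=m\Sigma^+$ and $(\Sigma\tilde m)^-=\Sigma^-m$.

For $\ell\in SL_p(n)$, let $\Delta(\ell)$ be the group of functions on multi-indices of length $p+2$ generated by the $\partial_{ab}\mu_\ell$, $a\neq b$, defined in \eqref{dab}.

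\begin{lem}\label{base}
Let $\ell$ and $\ell'$ be string links with the same closure.
\begin{enumerate}
\item For $m\in SL_{k-1}(n)$, we have $\cl(\ell m)\sim_{C_k}\cl(\ell'm)$.
\item If $\ell\in SL_p(n)$, then $\mu_{\ell'}=\mu_\ell$ in length $\le p+1$, and $\mu_{\ell'}-\mu_\ell\in\Delta(\ell)$ in length $p+2$. The elements of $\Delta(\ell)$ take even values on symmetric multi-indices.
\item If $\ell\in SL_p(n)$ and $p\ge2$, then each element of $\Delta(\ell)$ arises in this way from some $\ell'\in SL_p(n)$, which is Brunnian if $\ell$ is.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\ell=\Sigma^+$ and $\ell'=\Sigma^-$.

(1) Up to $C_k$-equivalence, $m$ and $\tilde m$ are central. Hence
$$\cl(\ell m)\sim_{C_k}\cl((\tilde m\Sigma)^+)=\cl((\tilde m\Sigma)^-)\sim_{C_k}\cl((\Sigma\tilde m)^-)=\cl(\ell'm).$$

(2) Work up to $C_{p+2}$-equivalence, and take $m=\ell^{-1}$. The string link $w=(\tilde m\Sigma)^-$ has closure $\cl(m\ell)$, so $\mu_w$ vanishes in length $\le p+2$. We have $\Sigma\tilde m=\tilde m\Sigma c$, where $c\in SL_{p+1}(2n)$ is a commutator of $\Sigma$ and $\tilde m$. By Lemma \ref{diag}(1), $\ell'\ell^{-1}=wc^-$. Therefore $\mu_{\ell'}-\mu_\ell=\mu_{c^-}$ in length $\le p+2$, and this vanishes in length $\le p+1$.

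Let $t$ be a combination of trees representing $\ell$ in $A_p$. Let $t_{ab}$ be the sum, over the legs of $t$ on strand $a$, of the trees obtained by merging that leg with the end $a$ of a chord $(a,b)$. A planar embedding of such a tree is a planar embedding of the original tree in which the letter $a$ is replaced by $ab$ or by $ba$, with opposite signs. So $\eta_{t_{ab}}=\pm\partial_{ab}\eta_t$, with a sign independent of $a$ and $b$. This function is zero for $a=b$, and it is even on symmetric multi-indices by Lemma \ref{Mk}.

In degree one, $\Sigma$ is a combination of chords, with its linking numbers as coefficients. We compute $c$ by Lemma \ref{diag}(3). In passing to $c^-$, a leg on strand $\ov b$ becomes a leg on strand $b$ and contributes a sign $-1$. Up to a global sign, the chords $(a,b)$, $(a,\ov b)$ and $(\ov a,\ov b)$ thus contribute
\begin{equation}\label{contrib}
\partial_{ab}\mu_\ell+\partial_{ba}\mu_\ell,\qquad-\partial_{ab}\mu_\ell,\qquad0
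\end{equation}
to $\mu_{c^-}$, respectively. This proves (2).

(3) Let $\beta$ be the pure braid which drags the arc $\gamma_a$, with its two endpoints, once around the point $b$. The loop it follows crosses $\gamma_b$ once and misses the other arcs. In $\beta^{+}$ or $\beta^-$, the turn-back along $\gamma_a$ can be retracted along this loop, passing through the turn-back along $\gamma_b$. So $\beta^+=\beta^-=\1$.

Take $\Sigma=\tilde\ell\beta^{\epsilon}$, with $\epsilon=\pm1$. Then $\Sigma^+=\ell$. The string link $\ell'=\Sigma^-$ is $C_p$-trivial, and $\ell'_S$ is trivial whenever $\ell_S$ is. In degree one, $\Sigma$ is $\pm\epsilon\big((a,b)+(b,\ov a)\big)$ plus a multiple of $(a,\ov a)$. By \eqref{contrib}, $\mu_{\ell'}-\mu_\ell=\pm\epsilon\,\partial_{ab}\mu_\ell$. The invariants of length $p+1$ are unchanged, so the effects of successive operations of this kind add up.
\end{proof}

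\subsection{Proof of Theorem \ref{main} and Corollary \ref{triv}}\label{pf1}

By Lemma \ref{calc}(4), a $C_{k-1}$-trivial link $L$ is the closure of an element of $SL_{k-1}(n)$. Lemma \ref{base}(2), with $p=k-1$, shows that $M_k(L)$ is well defined. It is an invariant of $C_k$-equivalence, by Lemmas \ref{calc}(4) and \ref{Mk}(1). So the conditions of Theorem \ref{main} are necessary.

\begin{proof}[Proof of Theorem \ref{main}]
Each $x\in A_{k-1}$ has a closure $\cl(x)$, defined up to $C_k$-equivalence. By Lemmas \ref{calc}(4) and \ref{base}(1), the relation $\cl(x)\sim_{C_k}\cl(x')$ is invariant under translation in $A_{k-1}$. Hence the elements with $C_k$-trivial closure form a subgroup $R$, and this relation is equivalent to $x'-x\in R$.

Let $x$ and $x'$ represent links $L$ and $L'$ which satisfy (1) and (2), and put $z=x'-x$. The closure of $\pi_S(x)$ is the split union of a sublink of $L$ and an unlink, and similarly for $x'$. So (2) gives $\pi_S(z)\in R$ for $|S|<k/2$. By \eqref{ie}, $z_S\in R$ for all such $S$.

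Put $y=\sum_{|S|\ge k/2}z_S$, so that $z-y\in R$. The homomorphism $M_k$ vanishes on $z$ and on $R$, hence on $y$. The substring links of $y$ with fewer than $k/2$ components are $C_k$-trivial. Proposition \ref{key}, with $p=k-1$ and $s=\lceil k/2\rceil$, gives $y\in R$. Thus $z\in R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{triv}]
Necessity follows from Lemma \ref{Mk}(3). Conversely, the conditions for $k$ imply those for $k-1$. So $L$ is $C_{k-1}$-trivial, by induction if $k>3$ and by \cite{MN} if $k=3$. Now apply Theorem \ref{main} to $L$ and the unlink.
\end{proof}

\subsection{Brunnian links: proof of Theorems \ref{brun} and \ref{next}}

Let $N=\{1,\dots,n\}$ and $k\ge n$. Suppose that all proper substring links of $\ell$ are $C_k$-trivial. If $\ell\in SL_d(n)$ with $d<k$, then the class of $\ell$ lies in $A_d^N$. This group is zero for $d<n-1$, so $\ell\in SL_{n-1}(n)$. If moreover $\mu_\ell$ vanishes in length $n$, then $\ell\in SL_n(n)$, by Lemma \ref{tree} and because $\Lambda_{n-1}^N=0$.

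\begin{proof}[Proof of Theorem \ref{brun}]
Suppose that $L\sim_{C_k}L'$. Choose a Brunnian $\ell$ with closure $L$, and then $\ell'\sim_{C_k}\ell$ with closure $L'$. These have the required properties. For the converse, apply Proposition \ref{key} with $s=n$. We may take $p=n-1$ in general, and $p=n$ in the link-homotopically trivial case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{next}]
In length $n$, the function $\ov\mu_L$ vanishes on multi-indices with a repeated entry. So \eqref{dab} gives, for $a\ne b'$,
$$(\partial_{ab'}\ov\mu_L)(\tau\,b\,b)=\delta_{b,b'}\big(\delta_{a,\tau_{n-1}}-\delta_{a,\tau_1}\big)\,\ov\mu_L(\tau\,b).$$
Compare $\ell$ and $\ell'$ with Brunnian string links having the same closures. Lemma \ref{base}(2), with $p=n-1$, shows that the condition of the theorem does not depend on the choice of $\ell$ and $\ell'$. It is necessary, since for $C_{n+1}$-equivalent links we may choose $\ell'\sim_{C_{n+1}}\ell$.

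Conversely, assume the condition, and take $\ell$ and $\ell'$ Brunnian. By Lemma \ref{base}(3), we may arrange that $\mu_\ell(\tau\,b\,b)=\mu_{\ell'}(\tau\,b\,b)$ for all $b$ and $\tau$. The element $g=\ell^{-1}\ell'$ of $SL(n)/C_{n+1}$ has trivial proper substring links, and $\mu_g$ vanishes in length $n$. So $g\in A_n^N$, and $\mu_g(\tau\,b\,b)=0$ for all $b$ and $\tau$.

Modulo $\Lambda_n^N$, the element $g$ is a combination of the trees $T_{b,\tau}$ with $\tau_1<\tau_{n-1}$. By \eqref{lin}, all coefficients vanish. Hence $\ell$ and $\ell'$ have the same Milnor invariants of length $\le n+1$. A symmetric multi-index of length $n+2$ omits an index, because $n\ge3$, so its invariant vanishes on both. Thus $M_{n+1}(\ell)=M_{n+1}(\ell')$, and Theorem \ref{brun} applies.
\end{proof}

\begin{rem}\label{classical}
Fix a link-homotopy class of Brunnian links. By \eqref{lin}, the integers $\mu_\ell(\tau\,b\,b)$ with $\tau_1<\tau_{n-1}$ can be changed at will, by multiplying $\ell$ with string links given by the trees $T_{b,\tau}$. So the $C_{n+1}$-equivalence classes in this homotopy class are parametrized by $\bigoplus_{b}\Z^{(n-1)!/2}/\Delta_b$, where each $\Delta_b$ has rank at most $n-2$. For $n\ge4$ this set is infinite. On the other hand, for a generic homotopy class all the $\ov\mu_L(\tau\,b)$ are nonzero, and then the classical invariants $\ov\mu$ of length $n+1$ take only finitely many values.
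\end{rem}

\subsection{Algebraically split links: proof of Theorem \ref{split}}

\begin{proof}
The linking numbers detect $A_1$, so $\ell$ and $\ell'$ lie in $SL_2(n)$. Condition (1) says that corresponding components are $C_4$-equivalent \cite[Thm.~6.18]{H}. Necessity now follows from Lemmas \ref{calc}(4) and \ref{base}(2). Conversely, by Lemma \ref{base}(3) we may change $\ell$, keeping its closure, so that $M_4(\ell)=M_4(\ell')$. Then Proposition \ref{key} applies with $k=4$ and $p=s=2$.
\end{proof}

\section{Sharpness of the bounds}\label{ex}

We use three standard facts about a simple graph clasper $G$ for $\1$, of shape $D$.
\begin{itemize}
\item If $D$ has a leg on every strand, then $\1_G$ is Brunnian \cite[Prop.~3.4]{H}.
\item If $D$ is looped, then $\1_G$ is concordant to $\1$ (\cite{GL,CT}, see also \cite[\S5]{MY2}).
\item The Kontsevich integral is $Z(\1_G)=1\pm D+(\text{higher degree})$ \cite[App.~E]{O}.
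\end{itemize}

Let $W$ be the weight system of $\mathfrak{so}_3$, with each of the $n$ circles coloured by the adjoint representation \cite{BN}. Applying $W$ to the degree $q$ part of the Kontsevich integral of a zero-framed link gives a finite type invariant $v_q$ of degree $\le q$. It is invariant under $C_{q+1}$-moves.

Suppose that a Jacobi diagram $D$, possibly disconnected, has exactly two legs on each circle. Let $D^*$ be the trivalent graph obtained by erasing the circles and gluing these pairs of legs. The trace form is a nonzero multiple of the invariant metric, so $W(D)$ is a nonzero multiple of the $\mathfrak{so}_3$-weight of $D^*$. The weight of the theta graph is nonzero. Inserting a bigon in an edge, or replacing a vertex by a triangle, multiplies the weight by a nonzero constant.

\begin{proof}[Proof of Proposition \ref{sharp}]
(1) For $k=2n+1$, let $D$ be the wheel whose $2n$ legs lie successively on the strands $1,1,2,2,\dots,n,n$. For $k=2n+2$, insert a bigon in its rim. In both cases $D$ has degree $k-1$, and $D^*$ is obtained from the theta graph by inserting bigons. If $G$ has shape $D$, then $L=\cl(\1_G)$ is Brunnian, slice and $C_{k-1}$-trivial. But $v_{k-1}(L)-v_{k-1}(\cl(\1))=\pm W(D)\neq0$, so $L$ is not $C_k$-trivial.

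(2) Let $T$ be the linear tree, and $D$ the wheel, whose $n$ legs lie successively on the strands $1,\dots,n$. Their degrees are $n-1$ and $n$. Let $\ell$ and $g$ be the corresponding Brunnian string links, so that $\ell g$ is Brunnian and concordant to $\ell$. Since $Z$ is multiplicative,
$$Z(\ell g)-Z(\ell)-Z(g)+1=\pm\,T\cdot D+(\text{degree}\ge2n).$$
With $v=v_{2n-1}$, closing up gives
$$v(\cl(\ell g))-v(\cl(\ell))-v(\cl(g))+v(\cl(\1))=\pm W(T\cdot D).$$
For $n=2$, the graph $(T\cdot D)^*$ is the theta graph. For $n\ge3$, the legs $1$ and $2$ give rise to a triangle in it, and collapsing this triangle gives the graph for $n-1$. So $W(T\cdot D)\ne0$.

By Corollary \ref{triv}, $\cl(g)$ is $C_{2n}$-trivial, so $v(\cl(g))=v(\cl(\1))$. Hence $v(\cl(\ell g))\neq v(\cl(\ell))$, and these two closures are not $C_{2n}$-equivalent.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN} D. Bar-Natan, \emph{On the Vassiliev knot invariants}, Topology \textbf{34} (1995), 423--472.

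\bibitem{CST1} J. Conant, R. Schneiderman and P. Teichner, \emph{Whitney tower concordance of classical links}, Geom. Topol. \textbf{16} (2012), 1419--1479.

\bibitem{CST2} J. Conant, R. Schneiderman and P. Teichner, \emph{Clasper concordance, Whitney towers and repeating Milnor invariants}, arXiv:2005.05381.

\bibitem{CT} J. Conant and P. Teichner, \emph{Grope cobordism and Feynman diagrams}, Math. Ann. \textbf{328} (2004), 135--171.

\bibitem{DNOP} C. W. Davis, M. Nagel, P. Orson and M. Powell, \emph{Surface systems and triple linking numbers}, Indiana Univ. Math. J. \textbf{69} (2020), 2505--2547.

\bibitem{GL} S. Garoufalidis and J. Levine, \emph{Concordance and $1$-loop clovers}, Algebr. Geom. Topol. \textbf{1} (2001), 687--697.

\bibitem{G} M. N. Goussarov, \emph{Variations of knotted graphs. The geometric technique of $n$-equivalence}, St. Petersburg Math. J. \textbf{12} (2001), 569--604.

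\bibitem{HL1} N. Habegger and X.-S. Lin, \emph{The classification of links up to link-homotopy}, J. Amer. Math. Soc. \textbf{3} (1990), 389--419.

\bibitem{HL2} N. Habegger and X.-S. Lin, \emph{On link concordance and Milnor's $\ov\mu$ invariants}, Bull. London Math. Soc. \textbf{30} (1998), 419--428.

\bibitem{HMa} N. Habegger and G. Masbaum, \emph{The Kontsevich integral and Milnor's invariants}, Topology \textbf{39} (2000), 1253--1289.

\bibitem{HMe} N. Habegger and J.-B. Meilhan, \emph{On the classification of links up to finite type}, arXiv:0804.3548.

\bibitem{H} K. Habiro, \emph{Claspers and finite type invariants of links}, Geom. Topol. \textbf{4} (2000), 1--83.

\bibitem{Hb} K. Habiro, \emph{Brunnian links, claspers and Goussarov--Vassiliev finite type invariants}, Math. Proc. Cambridge Philos. Soc. \textbf{142} (2007), 459--468; arXiv:math/0510460.

\bibitem{HM} K. Habiro and J.-B. Meilhan, \emph{Finite type invariants and Milnor invariants for Brunnian links}, Internat. J. Math. \textbf{19} (2008), 747--766.

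\bibitem{Le} J. Levine, \emph{Addendum and correction to: Homology cylinders: an enlargement of the mapping class group}, Algebr. Geom. Topol. \textbf{2} (2002), 1197--1204.

\bibitem{MY} J.-B. Meilhan and A. Yasuhara, \emph{On $C_n$-moves for links}, Pacific J. Math. \textbf{238} (2008), 119--143. Statement numbers refer to arXiv:math/0607116.

\bibitem{MY2} J.-B. Meilhan and A. Yasuhara, \emph{Characterization of finite type string link invariants of degree $<5$}, Math. Proc. Cambridge Philos. Soc. \textbf{148} (2010), 439--472; arXiv:0904.1527.

\bibitem{Mi} J. Milnor, \emph{Isotopy of links}, in: Algebraic geometry and topology, Princeton Univ. Press, 1957, 280--306.

\bibitem{MiY} H. A. Miyazawa and A. Yasuhara, \emph{Classification of $n$-component Brunnian links up to $C_n$-move}, Topology Appl. \textbf{153} (2006), 1643--1650.

\bibitem{MN} H. Murakami and Y. Nakanishi, \emph{On a certain move generating link-homology}, Math. Ann. \textbf{284} (1989), 75--89.

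\bibitem{O} T. Ohtsuki, \emph{Quantum invariants}, Series on Knots and Everything 29, World Scientific, 2002.

\bibitem{TY} K. Taniyama and A. Yasuhara, \emph{Clasp-pass moves on knots, links and spatial graphs}, Topology Appl. \textbf{122} (2002), 501--529.

\bibitem{Y} A. Yasuhara, \emph{Self delta-equivalence for links whose Milnor's isotopy invariants vanish}, Trans. Amer. Math. Soc. \textbf{361} (2009), 4721--4749.

\end{thebibliography}
\end{document}
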